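\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}

\title{Exact Hausdorff measure of two-valued sets\\ and first-passage sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
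The two-valued set $\A_{-a,b}$ of the planar Gaussian free field has dimension $d=2-2\lambda^2/(a+b)^2$ and carries a measure built from imaginary chaos. We prove that, for all $a+b\ge2\lambda$, this measure is a constant multiple of the Hausdorff measure with gauge $r^d(\log\log(1/r))^{1-d/2}$. We also prove that the conformal and Euclidean Minkowski contents of $\A_{-a,b}$ exist and are multiples of the same measure. For the first-passage set, which is the case $b=\infty$, the gauge is different: the restriction of the field to the set is exactly the Hausdorff measure with gauge $\frac\pi4r^2(2\log(1/r)\log\log\log(1/r))^{1/2}$.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a zero-boundary Gaussian free field (GFF) in the unit disc $\D$, with covariance behaving like $-\log|z-w|$ near the diagonal, and let $\lambda=\pi/2$. For $a,b>0$ with $a+b\ge2\lambda$, the \emph{two-valued set} $\A_{-a,b}$ of Aru, Sep\'ulveda and Werner \cite{ASW} is the thin local set whose harmonic function takes only the values $-a$ and $b$. Schoug, Sep\'ulveda and Viklund \cite{SSV} proved that its Hausdorff dimension is almost surely
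\[
d=2-\frac{2\lambda^2}{(a+b)^2}.
\]
They also showed that conditioning the renormalised cosine of the field on this set gives a positive measure supported on it:
\begin{equation}\label{e.mu}
\mu(f)=\E\Big[\Big(\cos\big(\sigma(\Gamma+\tfrac{a-b}2)\big),f\Big)\,\Big|\,\F_{\A_{-a,b}}\Big],\qquad \sigma=\frac{2\lambda}{a+b}.
\end{equation}
(This is $(a+b)/2$ times the measure called $\mu$ in \cite{SSV}.) Our first theorem sharpens the dimension to an exact gauge and identifies the resulting Hausdorff measure. For a gauge $\phi$ we write $\HH^\phi(E)=\lim_{\delta\to0}\inf\sum_i\phi(\diam U_i)$, where the infimum is over covers of $E$ by sets of diameter at most $\delta$.

\begin{thm}\label{t.main}
Let $a,b>0$ with $a+b\ge2\lambda$, and for small $r$ let
\[
\phi(r)=r^d\big(\log\log(1/r)\big)^{1-d/2}.
\]
There is a constant $c_H\in(0,\infty)$, depending only on $a+b$, such that almost surely
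\[
\HH^\phi(\A_{-a,b}\cap E)=c_H\,\mu(E)\qquad\text{for all Borel sets }E\subset\D.
\]
Moreover, almost surely $0<\HH^\phi(\A_{-a,b}\cap U)<\infty$ for every open $U\subset\D$ that meets $\A_{-a,b}$.
\end{thm}

The proof is given in Section~\ref{s.haus} for $a+b>2\lambda$ and in Section~\ref{s.end} for $a+b=2\lambda$. The theorem implies that the $d$-dimensional Hausdorff measure of $\A_{-a,b}$ is zero. The choice $a=b=2\lambda$ gives the following.

\begin{cor}
The $\CLE_4$ carpet in $\D$ almost surely has positive and finite Hausdorff measure in the gauge $r^{15/8}(\log\log(1/r))^{1/16}$.
\end{cor}

As $b\to\infty$, the two-valued sets increase to the \emph{first-passage set} $\A_{-a}$, which has dimension $2$ and area $0$. Aru, Lupu and Sep\'ulveda \cite{ALS} showed that the restriction of $\Gamma+a$ to $\A_{-a}$ is a positive measure $\nu$, and that $\nu$ is a Minkowski content in the gauge $r^2|\log r|^{1/2}$. The Hausdorff gauge is larger, and here we also find the constant.

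\begin{thm}\label{t.fps}
Let $a>0$, and for small $r$ let
\[
\psi(r)=\frac\pi4\,r^2\sqrt{2\log(1/r)\,\log\log\log(1/r)}.
\]
Almost surely, $\HH^\psi(\A_{-a}\cap E)=\nu(E)$ for all Borel sets $E\subset\D$.
\end{thm}

The closest earlier result concerns SLE curves. The preprint \cite{OAI} shows that $\phi$, with $d=1+\kappa/8$, is an exact gauge for $\SLE_\kappa$, and Zhan \cite{Zh} identifies the Hausdorff measure with the natural length of Lawler and Rezaei \cite{LR}; see also \cite{Zh2}. When $a+b=2\lambda$ the two-valued set is locally an $\SLE_4$ arc, and we deduce this case from those results. They are used nowhere else. When $a+b>2\lambda$ every $\SLE_4$ arc in the set is $\HH^\phi$-null, and a different argument is needed.

The general scheme, matching tail bounds followed by a covering argument, is classical \cite{RT,Tay}. The exponent $1-d/2$ already appears for random recursive sets in \cite{GMW}. We obtain the upper tail of $\mu$ from the moment bounds for imaginary chaos in \cite{JSW}, and the lower tail by steering a level line. Independence between scales comes from a variant of the alternating construction in \cite{ASW}, viewed as a cascade as in \cite{APS}. The final identification is a uniqueness argument in the spirit of \cite{MS,Zh}.

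The same estimates settle the existence of the conformal Minkowski content, which was left open in \cite{SSV}. Write $r_{\D\setminus A}(z)$ for the conformal radius at $z$ of the component of $\D\setminus A$ containing $z$, and set
\[
X_\eps(z)=\eps^{d-2}\one\{r_{\D\setminus\A_{-a,b}}(z)\le\eps\},\qquad
Y_\eps(z)=\eps^{d-2}\one\{\dist(z,\A_{-a,b})\le\eps\}.
\]

\begin{thm}\label{t.mink}
Let $a,b>0$ with $a+b\ge2\lambda$. There is $c_M\in(0,\infty)$, depending only on $a+b$, such that for every bounded Borel function $f$, as $\eps\to0$,
\[
\int_\D fX_\eps\,dz\to\frac4\pi\,\mu(f),\qquad \int_\D fY_\eps\,dz\to c_M\,\mu(f)\qquad\text{in }L^1(\P).
\]
If $a+b>2\lambda$, both limits also hold almost surely, simultaneously for all bounded continuous $f$.
\end{thm}

The Euclidean content was known to exist for SLE curves \cite{LR} and for CLE carpets and gaskets \cite{MY}, which covers $a=b=2\lambda$; see also \cite{AHL} for a box-counting version in that case. We do not evaluate $c_H$ or $c_M$. For $a+b=2\lambda$ we prove Theorem~\ref{t.mink} only in the $L^1$ sense.

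\subsection{Where the iterated logarithms come from}

An efficient cover uses discs in which the measure is unusually large. Among the first $n$ exponential scales around a point, one expects to see events of probability about $1/n$. Making $\A_{-a,b}$ $\eps$-dense in a square costs a constant factor for each $\eps$-box, hence $\exp(-C\eps^{-2})$ in total, and produces mass of order $\eps^{d-2}$. Taking $\eps^{-2}\approx\log n$ gives the factor $(\log n)^{1-d/2}$ in $\phi(e^{-n})$.

For the first-passage set, the density of $\nu$ in a disc that meets the set is close to the circle average of the field. Around a point of the set, this average behaves like a Brownian motion conditioned to stay positive. Its law of the iterated logarithm at time $\log(1/r)$ gives the square root in $\psi$. The factor $\pi r^2/4$ is the largest area of a set of diameter $r$.

\section{Preliminaries}

We write $B(z,r)$ for an open disc and $|U|$ for the area of $U$. Local sets are taken to contain the boundary of the domain. The constants $c,C\in(0,\infty)$ may depend on $a,b$ and may change from line to line. Until Section~\ref{s.fps} we use the notation
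\[
\ell=\frac{a+b}2,\quad u=\frac{a-b}2,\quad \Phi=\Gamma+u,\quad A=\A_{-a,b},\quad \sigma=\frac{\pi}{2\ell},\quad \alpha=2-d=\frac{\sigma^2}2 .
\]
Thus $A$ is the two-valued set of $\Phi$ with levels $\pm\ell$. By symmetry we assume $u\ge0$.

\subsection{Local sets and two-valued sets}

For a local set $A$, let $\F_A$ be the $\sigma$-algebra generated by $A$ and the field on it. For a fixed disc $B\subset\D$, write $\Gamma=\Gamma^B+\Gamma_B$, where $\Gamma^B$ is a zero-boundary GFF in $B$ and $\Gamma_B$ is harmonic in $B$. By \cite[Lemma 3.9]{SS}, for every local set $A$,
\begin{equation}\label{e.local}
\Gamma^B\text{ is independent of the pair }\big(\Gamma_B,\one\{A\cap B\ne\emptyset\}\big).
\end{equation}

The following facts are from \cite{ASW}; see also \cite[Sections 2 and 3]{AS}.

\begin{prop}\label{p.tvs}
Let $\Phi$ be a GFF with constant boundary value $u$ in a simply connected domain $D$. Let $I$ be a compact interval of length at least $2\lambda$ with $u$ in its interior, and let $A_I$ be the two-valued set whose levels are the endpoints of $I$.
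\begin{enumerate}
\item The set $A_I$ is a conformally invariant function of $\Phi$, and the components of $D\setminus A_I$ are simply connected. Given $\F_{A_I}$, the restrictions of $\Phi$ to them are independent GFFs. Each has a constant boundary value, its \emph{label}, which is an endpoint of $I$.
\item If $I\subset I'$, then $A_I\subset A_{I'}$. In a component $O$ of $D\setminus A_I$, the set $A_{I'}$ is empty if the label is an endpoint of $I'$. Otherwise it is the corresponding two-valued set of $\Phi|_O$.
\item For fixed $z$, the variable $\log(r_D(z)/r_{D\setminus A_I}(z))$ and the label at $z$ have the joint law of the exit time and exit point from $I$ of a Brownian motion started at $u$.
\item If $I=[v-\lambda,v+\lambda]$, then $D\setminus A_I$ has infinitely many components, and $A_I$ contains the level line of height $v$ between two given boundary points. This is an $\SLE_4(\rho^L,\rho^R)$ curve with $\rho^L,\rho^R>-2$.
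\item If $I=[u-2\lambda,u+2\lambda]$, then $A_I$ is a $\CLE_4$ carpet. In particular, every component of $D\setminus A_I$ is relatively compact in $D$.
\end{enumerate}
\end{prop}

Let $T$ be the exit time from $(-\ell,\ell)$ of a Brownian motion started at $x$. The eigenfunction expansion of $P_x(T>s)$ has terms $\pm\frac4{\pi k}\cos(k\sigma x)e^{-k^2\alpha s}$ with $k$ odd, and $|\cos k\sigma x|\le k\cos\sigma x$ for such $k$. Hence
\begin{equation}\label{e.exit}
\Big|P_x(T>s)-\frac4\pi\cos(\sigma x)e^{-\alpha s}\Big|\le C\cos(\sigma x)(1+s^{-1/2})e^{-9\alpha s},\qquad s>0.
\end{equation}
Since $\dist(z,A)\le r_{D\setminus A}(z)\le4\dist(z,A)$, it follows that for all $z\in D$ and $\eps>0$,
\begin{equation}\label{e.one}
\P(\dist(z,A)\le\eps)\le C(\eps/r_D(z))^\alpha .
\end{equation}

\subsection{Imaginary chaos and the measure $\mu$}

The imaginary chaos is $\V^{i\sigma}=\lim_{\eps\to0}\eps^{-\alpha}e^{i\sigma\Phi_\eps}$, where $\Phi_\eps$ is the circle average. Its real part is $\cos(\sigma\Phi)$. By \cite[Theorem 3.12]{JSW}, for $f$ supported in $\frac12\overline\D$,
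\begin{equation}\label{e.jsw}
\E|(\V^{i\sigma},f)|^{2N}\le\|f\|_\infty^{2N}C^NN^{\alpha N},\qquad N\ge1.
\end{equation}
The correlation functions are positive, so this holds for complex $f$ too. By \cite[Proposition 6.1]{SSV} and its proof, the measure \eqref{e.mu} satisfies, for $f\in C_c(\D)$,
\begin{equation}\label{e.ssv}
\mu(f)=\lim_{s\uparrow\sigma}\cos(s\ell)\int f\,r_{\D\setminus A}^{-s^2/2}\,dz\ \text{ in }L^1(\P),\qquad
\E\mu(f)=\cos(\sigma u)\int f\,r_\D^{-\alpha}\,dz .
\end{equation}
The first formula shows that $\mu$ is a function of $A$, and it defines $\mu$ in any simply connected domain. It also has two consequences that we use throughout. First, $\mu$ is \emph{conformally covariant}: if $F$ is conformal, the measure of $F(A)$ is the image under $F$ of $|F'|^d\mu$. Second, if $I\subset[-\ell,\ell]$ and $O$ is a component of $\D\setminus A_I$, then $\mu|_O$ is the measure associated with $\Phi|_O$. It vanishes if the label is $\pm\ell$.

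\subsection{Hausdorff measures}

Write $\HH^\phi_A=\HH^\phi(A\cap\cdot)$. Since $\phi(qr)/\phi(r)\to q^d$ as $r\to0$ for each $q>0$, this measure is conformally covariant in the same sense as $\mu$. We use the classical density theorems; see \cite{RT} and \cite[2.10.17--2.10.19]{Fed}.

\begin{lemma}\label{l.density}
Let $m$ be a Radon measure on $\D$, let $E\subset\D$ be Borel, and let $\chi\in\{\phi,\psi\}$.
\begin{enumerate}
\item Suppose that for $m$-a.e.\ $x\in E$ we have $\limsup m(U)/\chi(\diam U)\le C$ as $\diam U\to0$ with $x\in U$. Then $m(E)\le C\,\HH^\chi(E)$.
\item Suppose that for $\HH^\chi$-a.e.\ $x\in E$ we have $\limsup_{r\to0}m(B(x,r))/\chi(2r)\ge1$. Then $\HH^\chi(E)\le m(E)$.
\end{enumerate}
\end{lemma}

\section{Tail estimates for the measure}

\subsection{Upper bound}

\begin{prop}\label{p.mom}
If $B(z,4r)\subset\D$ and $p\ge1$, then
\[
\E\,\mu(B(z,r))^p\le(r/r_\D(z))^\alpha\,(Cp^{\alpha/2}r^d)^p .
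\]
Moreover, $\|\mu(\D)\|_p\le Cp^{\alpha/2}$.
\end{prop}

\begin{proof}
Let $B=B(z,4r)$ and $H=\{A\cap B\neq\emptyset\}$. Take a smooth $f$ with $\one_{B(z,r)}\le f\le\one_{B(z,2r)}$. We have $\mu(f)=0$ off $H$, and $H\in\F_A$. So Jensen's inequality gives
\[
\E\,\mu(f)^p\le\E\big[\one_H|(\V^{i\sigma},f)|^p\big].
\]
Now $(\V^{i\sigma},f)=(\V^{i\sigma}_B,fe^{i\sigma(u+\Gamma_B)})$, where $\V^{i\sigma}_B$ is the chaos of $\Gamma^B$. Condition on $\Gamma_B$ and $\one_H$. By \eqref{e.local}, \eqref{e.jsw} and scaling, the right-hand side is at most $\P(H)(Cp^{\alpha/2}r^d)^p$. The first claim follows from \eqref{e.one}.

Since $d>1$, we can cover $\D$ by Whitney discs $B(z_i,r_i)$ with $r_i=(1-|z_i|)/4$ and $\sum r_i^d<\infty$. Minkowski's inequality gives the second claim.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{l.steer}
Let $\eta$ be an $\SLE_4$ in $\H$ from $0$ to $\infty$, and let $Q=[0,1]\times[1,2]$. For every integer $N\ge1$, with probability at least $e^{-CN^2}$ the curve comes within $1/N$ of every point of $Q$ before leaving $B(0,4)$.
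\end{lemma}

\begin{proof}
Let $\eps=1/N$. Take a self-avoiding path $w_0=0,w_1,w_2,\dots$ in $\eps\Z^2$ that goes straight up to $i$, visits the lattice points of $Q$ row by row, and then goes straight up to $\infty$. Let $B_k$ and $B_k^*$ be the closed discs about $w_k$ of radii $\eps/10$ and $\eps/5$. Let $\Lambda_k$ be the union of $\H\setminus B(0,4)$, the discs $B_j^*$ with $j>k$, and the part of the polygonal path after it leaves $B_k$. These sets are connected, unbounded and decreasing.

For $k\ge1$ let $\tau_k$ be the hitting time of $B_k$, and put $\tau_0=0$. Let $E_k$ be the event that $\tau_j<\infty$ and $\eta[0,\tau_j]\cap\Lambda_j=\emptyset$ for all $1\le j\le k$. The path leaves $Q$ after $O(N^2)$ steps. So it suffices to show that on $E_{k-1}$, the conditional probability of $E_k$ given $\eta[0,\tau_{k-1}]$ is at least an absolute positive constant.

Work on $E_{k-1}$ and put $D=\H\setminus\eta[0,\tau_{k-1}]$, so that $B_k^*\cup\Lambda_k\subset D$. Let $\gamma$ be the polygonal path from $\eta(\tau_{k-1})$ through $w_{k-1}$ to $w_k$. Apart from its starting point it lies in $D$. Also $\diam\gamma\le2\eps$ and $\dist(\gamma,\Lambda_k)\ge\eps/10$. Using a constant metric on the $\eps/10$-neighbourhood of $\gamma$, we see that the family of curves in $D$ joining $\gamma$ to $\Lambda_k$ has modulus at most $C$.

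Let $g:D\to\H$ be the conformal map that sends the tip to $0$, fixes $\infty$, and satisfies $|w|=1$ for $w=g(w_k)$. Put $\gamma'=g(\gamma)$ and $\Lambda'=g(\Lambda_k)$. If both sets cross an annulus with radii $r<R$, then the concentric circular arcs in $\H$ joining them have modulus at least $\frac1{2\pi}\log(R/r)$. Since $\Lambda'$ is connected and unbounded, and $\gamma'$ joins $0$ to $w$, conformal invariance of the modulus gives
\[
\tfrac12\le\max_{y\in\gamma'}|y-x|\le C\dist(x,\Lambda')\qquad\text{for all }x\in\gamma'.
\]
Koebe's theorems in $B_k^*$ give $\dist(w,\Lambda')\le C\eps|g'(w_k)|\le C'$, and show that $g(B_k)$ contains $B(w,c\eps|g'(w_k)|)$. Hence there is an absolute $\delta>0$ such that
\[
\gamma'\subset B(0,1/\delta),\qquad\dist(\gamma',\Lambda')\ge10\delta,\qquad B(w,10\delta)\subset g(B_k).
\]

Choose a simple path in $\delta\Z^2$ that starts at $0$, otherwise lies in $\H$, stays within $3\delta$ of $\gamma'$, and ends within $3\delta$ of $w$. It belongs to a fixed finite family of paths. For each path in this family, $\SLE_4$ has positive probability of coming within $\delta$ of its endpoint before leaving its $\delta$-neighbourhood \cite[Lemma 2.3]{MW}. If the image under $g$ of the rest of $\eta$ does this, then $E_k$ occurs.
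\end{proof}

From here until the end of Section~\ref{s.mink} we assume $\ell>\lambda$, that is, $a+b>2\lambda$.

\begin{prop}\label{p.tail}
There is $\rho_0<1$ such that for all large $t$,
\[
\exp(-Ct^{2/\alpha})\le\P(\mu(\rho_0\D)\ge t)\le\P(\mu(\D)\ge t)\le\exp(-ct^{2/\alpha}).
\]
Moreover, the support of $\mu$ is almost surely $A\cap\D$.
\end{prop}

\begin{proof}
The upper bound follows from Proposition~\ref{p.mom} and Markov's inequality. Put $v=u(\ell-\lambda)/\ell$ and $I=[v-\lambda,v+\lambda]$. Then $u$ is interior to $I$, and $I\subset(-\ell,\ell)$. Applying \eqref{e.ssv} in each component of $\D\setminus A_I$ gives
\begin{equation}\label{e.lowcond}
\E[\mu(dz)\mid\F_{A_I}]\ge c\,r_{\D\setminus A_I}(z)^{-\alpha}dz .
\end{equation}

Let $\eta\subset A_I$ be the level line of height $v$ from $-i$ to $i$. Stop it at a stopping time at which, with positive probability, its tip is in $\D$. On that event, let $F$ map $\H$ conformally onto the remaining domain, with $0$ and $\infty$ sent to the tip and the target. Scale $F$ so that the preimages of the force points lie outside $(-8,8)$. Up to the exit from $B(0,4)$, the preimage of the rest of $\eta$ has a density with respect to $\SLE_4$ that is bounded below. Indeed, this density is a product of powers of the distances between the driving point and the force points, and of the derivatives of the Loewner map at the force points \cite{SW}. All these stay within constant factors of their initial values.

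On an event of positive probability, the lower bound on the density and the map $F$ near $Q$ obey deterministic bounds. In particular $F(Q)\subset\rho_0\D$ for some fixed $\rho_0<1$. By Lemma~\ref{l.steer}, with probability at least $ce^{-CN^2}$ there is a subset of $\rho_0\D$ of area at least $c$ on which $r_{\D\setminus A_I}\le C/N$. Write $Z=\mu(\rho_0\D)$. By \eqref{e.lowcond} and Jensen's inequality,
\[
\E Z^p\ge ce^{-CN^2}(cN^\alpha)^p .
\]
Taking $N=\lceil\sqrt p\,\rceil$ gives $\|Z\|_p\ge cp^{\alpha/2}$. The Paley--Zygmund inequality and Proposition~\ref{p.mom} now give
\[
\P(Z\ge\|Z\|_p/2)\ge\tfrac14\big(\|Z\|_p/\|Z\|_{2p}\big)^{2p}\ge e^{-Cp},
\]
which proves the lower bound.

Each of the infinitely many components of $\D\setminus A_I$ has positive mass with conditional probability at least $c$, independently of the others. So $\mu(\D)>0$ almost surely, for every boundary value in $(-\ell,\ell)$. By conformal covariance, in any domain a hyperbolic disc of radius $R$ has positive mass with probability tending to $1$ as $R\to\infty$.

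By Proposition~\ref{p.tvs}(3), the conformal radii of $\D\setminus A_{[-\ell',\ell']}$ at rational points decrease to those of $\D\setminus A$ as $\ell'\uparrow\ell$. So the union of these sets is dense in $A$. A disc $U\subset\D$ that meets $A$ therefore meets the boundary of a component $O$ of $\D\setminus A_{[-\ell',\ell']}$ for some rational $\ell'<\ell$. By Koebe's theorem, $U\cap O$ contains hyperbolic discs of $O$ of arbitrarily large radius. Hence $\mu(U)>0$ almost surely on this event. Apply this to all rational discs.
\end{proof}

\section{A multi-scale estimate}

\subsection{A branching decomposition}

We define generations of \emph{cells}. Generation $0$ consists of $\D$, which is \emph{alive}. The children of an alive cell $O$ of generation $n$ are the components of $O\setminus A_I(\Phi|_O)$, where $I=[-\lambda,\ell]$ for even $n$ and $I=[-\ell,\lambda]$ for odd $n$. A child is \emph{dead} if its label is $\pm\ell$, and alive otherwise. A dead cell is a component of $\D\setminus A$, and is kept unchanged in later generations. Let $\F_n$ be generated by the cells and labels up to generation $n$.

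Alive cells of generation $n\ge1$ have label $(-1)^n\lambda$. So, up to a conformal map and a change of sign, they carry conditionally independent copies of the construction with $u=\lambda$.

Fix $z\in\D$. Let $O_n=O_n(z)$ be the cell of generation $n$ containing $z$, and let $r_n=r_n(z)$ be its conformal radius at $z$. Let $F_n:\D\to O_n$ be conformal with $F_n(0)=z$ and $F_n'(0)=r_n$. Put
\[
S_n=\log(r_\D(z)/r_n),\qquad T=\log(r_\D(z)/r_{\D\setminus A}(z)),\qquad N(y)=\min\{n:S_n\ge y\}.
\]
By Proposition~\ref{p.tvs}(3), we may view $T$ as the exit time from $(-\ell,\ell)$ of a Brownian motion $W$ started at $u$. Then $S_1,S_2,\dots$ are its successive hitting times of $-\lambda,\lambda,-\lambda,\dots$, stopped at $T$. The cell $O_n$ is alive exactly when $S_n<T$, so it is eventually dead.

Fix $\theta_0>0$ with $\alpha+2\theta_0<\pi^2/(2(\ell+\lambda)^2)$, which is possible because $\ell>\lambda$. The exit time from an interval of length $\ell+\lambda$ has an exponential moment of order $\alpha+2\theta_0$, uniformly in the starting point. The Markov property of $W$ gives, for $n\ge1$ and $y>0$,
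\begin{equation}\label{e.over}
\E\,e^{(\alpha+\theta_0)S_n}\le C^n,\qquad
\E\big[e^{(\alpha+\theta_0)(S_{N(y)}-y)};\,T\ge y\big]\le Ce^{-\alpha y}.
\end{equation}
Optional stopping for the martingale $e^{\alpha t}\cos(\sigma W_t)$ gives
\begin{equation}\label{e.malthus}
\cos(\sigma\lambda)\,\E[e^{\alpha S_n};\,O_n\text{ alive}]=\cos(\sigma u),\qquad n\ge1.
\end{equation}
By \eqref{e.ssv} and \eqref{e.malthus}, the alive cells of generation $n$ account for the whole expectation of $\mu$. So they carry $\mu$, and
\begin{equation}\label{e.cond}
\E[\mu(dz)\mid\F_n]=\cos(\sigma\lambda)\,r_n(z)^{-\alpha}\,\one\{O_n(z)\text{ alive}\}\,dz,\qquad n\ge1 .
\end{equation}

\subsection{Main estimate}

The next proposition says that a point close to $A$ is very likely to be the centre of a disc of large mass.

\begin{prop}\label{p.multi}
There are $c,C_0>0$ such that the following holds with $p_t=\exp(-C_0t^{2/\alpha})$. For every compact $K\subset\D$ there is $C_K$ such that for $z\in K$, $t\ge1$ and $0<\eps<\rho\le1$,
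\[
\P\Big(\dist(z,A)\le\eps,\ \ \mu(B(z,r))<tr^d\text{ for all }r\in[\eps,\rho]\Big)\le\frac{C_K}{p_t}\,\eps^\alpha\Big(\frac\eps\rho\Big)^{cp_t}.
\]
\end{prop}

\begin{proof}
\emph{One step.} Take $u=\lambda$ and $z=0$. Write $\xi=S_1$, and let $J$ be the event that $O_1$ is alive. With positive probability, $J$ occurs and there is a second alive child. To see this, first reveal $A_I$ for an interval $I\subset(-\lambda,\ell)$ of length $2\lambda$ with $\lambda$ in its interior. Then apply Proposition~\ref{p.tvs}(3) at $0$ and, independently, at a point of another component.

So there are $\rho_1<1$ and $c>0$ such that, with positive probability, $J$ occurs and some other alive child has a uniformising map $F$ with $F(\rho_0\D)\subset\rho_1\D$ and $|F'|\ge c$ on $\rho_0\D$. By Koebe's theorems there is $C_1>1$ such that always
\[
F_n(\rho_1\D)\subset B(z,C_1r_n),\qquad |F_n'|\ge r_n/C_1\ \text{ on }\rho_1\D .
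\]
Let $G$ be the event that the children other than $O_1$ give total mass at least $C_1^{2d}t$ to $\rho_1\D$. Applying Proposition~\ref{p.tail} in the second child, we get $\P(J\cap G)\ge p_t$ for all $t\ge1$, if $C_0$ is large. By \eqref{e.malthus}, $\E[e^{\alpha\xi};J]=1$. Hence for $\theta=cp_t\le\theta_0$, with $c$ small,
\begin{equation}\label{e.step}
\E[e^{(\alpha+\theta)\xi};\,J\cap G^c]\le1+C\theta-p_t\le1-p_t/2 .
\end{equation}

\emph{Iteration.} Return to general $u$ and $z$. If $n\ge1$ and $O_n$ is alive, define $\xi$, $J$ and $G$ for step $n+1$ using the field $(-1)^n\Phi\circ F_n$. These are determined by the labelled children of $O_n$ and the fields in the children other than $O_{n+1}$. So they are independent and identically distributed from step to step, until the first step at which $J$ fails. If $G$ occurs at step $n+1$, then conformal covariance gives
\[
\mu(B(z,C_1r_n))\ge t\,(C_1r_n)^d .
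\]

Put $y_1=\log(C_1/\rho)>0$ and $y_2=\log(r_\D(z)/4\eps)$. If $y_1\ge y_2$, then $\eps/\rho$ is bounded below and \eqref{e.one} suffices. Otherwise let $N_j=N(y_j)$, and let $E$ be the event in the statement. On $E$ we have $T\ge y_2$. For $N_1\le n<N_2$, the cell $O_n$ is then alive and $C_1r_n\in[\eps,\rho]$. So $J\cap G^c$ occurs at each of the steps $N_1+1,\dots,N_2-1$. Summing over the number of these steps, and using \eqref{e.step} and \eqref{e.over}, we obtain
\begin{align*}
e^{(\alpha+\theta)y_2}\,\P(E)&\le\E[e^{(\alpha+\theta)S_{N_2}};E]\\
&\le\E[e^{(\alpha+\theta)S_{N_1}};T\ge y_1]\Big(1+C\sum_{j\ge0}(1-p_t/2)^j\Big)\le\frac C{p_t}e^{\theta y_1}.
\end{align*}
This is the claimed bound.
\end{proof}

\section{Hausdorff measure}\label{s.haus}

\subsection{Upper bound}

\begin{prop}\label{p.up}
Almost surely $\HH^\phi_A\le C\mu$ on $\D$.
\end{prop}

\begin{proof}
Fix a compact set $K$ inside an open set $U\subset\D$. For small $\eps$ put
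\[
L=\log(1/\eps),\qquad \rho=\sqrt\eps,\qquad t=\Big(\frac{\log L}{2C_0}\Big)^{\alpha/2},
\]
so that $p_t=L^{-1/2}$. The discs $B(z,\eps)$, with $z\in\eps\Z^2$ within $\eps$ of $A\cap K$, cover $A\cap K$. Call such a point $z$ \emph{good} if $\mu(B(z,r_z))\ge tr_z^d$ for some $r_z\in[\eps,\rho]$, and \emph{bad} otherwise. By Proposition~\ref{p.multi},
\[
\phi(2\eps)\,\E\,\#\{\text{bad points}\}\le C_K(\log L)^{\alpha/2}L^{1/2}e^{-c\sqrt L}\to0 .
\]

Among the discs $B(z,r_z)$ with $z$ good, choose disjoint discs $B(z_i,r_i)$ whose triples cover all the others. For small $\eps$ they lie in $U$. Since $r_i\ge\eps$,
\[
\sum_i\phi(6r_i)\le C\sum_itr_i^d\le C\mu(U).
\]
These triples, together with the discs $B(z,\eps)$ with $z$ bad, cover $A\cap K$. Letting $\eps\to0$ along a fast sequence gives $\HH^\phi_A(K)\le C\mu(U)$ almost surely, where $C$ does not depend on $K$ or $U$. Apply this to all finite unions $K$ and $U$ of rational discs, and use the regularity of $\mu$.
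\end{proof}

\subsection{Lower bound}

\begin{prop}\label{p.low}
Almost surely $\mu\le C\,\HH^\phi_A$.
\end{prop}

\begin{proof}
Fix a compact $K\subset\D$. For large $n$ and $z\in K\cap e^{-n}\Z^2$, let $Z=\mu(B(z,2e^{-n}))$. Apply Proposition~\ref{p.mom} with $p=\log n$, noting that $\phi(e^{-n})=e^{-nd}p^{\alpha/2}$. For a large constant $M$, independent of $K$,
\[
\E[Z;\,Z>M\phi(e^{-n})]\le\frac{\E Z^p}{(M\phi(e^{-n}))^{p-1}}\le C_Ke^{-\alpha n}M\phi(e^{-n})\Big(\frac CM\Big)^{\log n}\le C'_K\frac{e^{-2n}}{n^2}.
\]
This is summable over $z$ and $n$. So almost surely, $\mu$-a.e.\ $x$ lies in only finitely many of the discs for which $Z>M\phi(e^{-n})$. If such an $x$ is interior to $K$, then $\mu(B(x,e^{-n}))\le M\phi(e^{-n})$ for all large $n$. Now apply Lemma~\ref{l.density}(1).
\end{proof}

\subsection{Identification of the measure}

\begin{proof}[Proof of Theorem~\ref{t.main} for $a+b>2\lambda$]
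First let $u=\lambda$. By Propositions~\ref{p.up} and~\ref{p.low}, $\E\HH^\phi_A$ is a finite nonzero measure on $\D$. By conformal covariance, $r_\D^{-d}\,\E\HH^\phi_A$ is invariant under the automorphisms of $\D$, so it is a multiple of the hyperbolic area $r_\D^{-2}dz$. Comparing with \eqref{e.ssv}, we get $\E\HH^\phi_A=c_H\E\mu$ for some $c_H\in(0,\infty)$ that depends only on $\ell$.

Now let $u$ be arbitrary and $n\ge1$. Since $\HH^\phi_A\le C\mu$, both measures are carried by the alive cells of generation $n$. Applying the case $u=\lambda$ in each cell gives
\[
\E[\HH^\phi_A(f)\mid\F_n]=c_H\,\E[\mu(f)\mid\F_n],\qquad f\in C_c(\D).
\]
Every rational point eventually lies in a dead cell, so $A$ is measurable with respect to $\bigvee_n\F_n$. Both measures are functions of $A$. Martingale convergence therefore gives $\HH^\phi_A(f)=c_H\mu(f)$ almost surely, and a countable dense set of functions $f$ gives $\HH^\phi_A=c_H\mu$. The last assertion of the theorem follows from Proposition~\ref{p.tail}.
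\end{proof}

\section{Minkowski content}\label{s.mink}

We prove Theorem~\ref{t.mink} by a law of large numbers over the cells of a late generation. Laws of large numbers also underlie \cite{Gat} and \cite{MY}.

For fixed $z$, define a probability measure $\widetilde\P$ on sequences $(O_n)$ as follows: the law of $(O_1,\dots,O_n)$ is weighted by $e^{\alpha S_n}\one\{O_n\text{ alive}\}$ and normalised. By \eqref{e.malthus} these laws are consistent. Under $\widetilde\P$ all cells $O_n$ are alive, and the domains $F_n^{-1}(O_{n+1})$, $n\ge1$, are independent and identically distributed.

\subsection{One-point function and size of the cells}

\begin{lemma}\label{l.onept}
There is $c_M\in(0,\infty)$, depending only on $\ell$, with the following property. For a GFF with boundary value $\pm\lambda$ in a simply connected domain $D$, and for $\eps\le r=r_D(z)$,
\[
\E Y_\eps(z)=c_M\cos(\sigma\lambda)\,r^{-\alpha}\big(1+O((\eps/r)^c)\big).
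\]
The same holds for $X_\eps$, with $4/\pi$ in place of $c_M$.
\end{lemma}

\begin{proof}
The claim for $X_\eps$ follows from \eqref{e.exit}. For $Y_\eps$, take $D=\D$, $z=0$ and $u=\lambda$, and let $\Pi(x)=\P(\dist(0,A)\le e^{-x})$ and $q(x)=e^{\alpha x}\Pi(x)$. The function $q$ is bounded on $\mathbb R$ and bounded away from $0$ on $[0,\infty)$. In a general domain, Koebe's growth theorem gives, for large $x$,
\begin{equation}\label{e.koebe}
\Pi(x+Ce^{-x})\le\P(\dist(z,A)\le re^{-x})\le\Pi(x-Ce^{-x}).
\end{equation}
So it is enough to show that $q(x)$ converges exponentially fast.

Let $y\ge m$, with $m$ large. Put $N=N(y)$, $R=S_N-y$ and $\delta=C'e^{-m/2}$, with $C'$ large. Consider the two events $\{\dist(0,A)\le e^{-(y+m\pm\delta)}\}$. Both imply $T\ge y$. Given the cells up to generation $N$, both have probability at most $Ce^{-\alpha(m-R)}$, and $\Pi(m-R)$ obeys the same bound. By \eqref{e.over}, the event $\{R>m/2\}$ therefore contributes at most $Ce^{-\alpha(y+m)-cm}$ to the expectation of each of these three quantities.

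On $\{R\le m/2\}$, the two events can occur only if $O_N$ is alive. In that case \eqref{e.koebe} shows that $\Pi(m-R)$ lies between their conditional probabilities. Since
\[
e^{\alpha(y+m)}\E[\Pi(m-R);\,T\ge y,\ O_N\text{ alive}]=\widetilde\E\,q(m-R),
\]
we conclude that
\[
q(y+m+\delta)-Ce^{-cm}\le\widetilde\E\,q(m-R)\le q(y+m-\delta)+Ce^{-cm}.
\]

Under $\widetilde\P$, the sequence $(S_n)$ is a renewal process whose steps have a density and an exponential moment. So the overshoot $R$ converges exponentially fast in total variation as $y\to\infty$ \cite[Section VII.2]{Asm}. Thus there is a number $q_m$ with $|q(x)-q_m|\le Ce^{-cm}$ for all $x\ge3m$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l.cells}
For compact $K\subset\D$, we have $\E\sum_O\mu(O\cap K)^2\le C_Ke^{-cn}$, where the sum is over the cells of generation $n$.
\end{lemma}

\begin{proof}
When $u=\lambda$, an alive child of $\D$ has label $-\lambda$. So it is also a component of the complement of $A_{[-\lambda,\max(\ell,3\lambda)]}$. This set contains the carpet $A_{[-\lambda,3\lambda]}$, so the child is relatively compact in $\D$. Hence for some $\rho_2<1$, the independent events $\{F_k^{-1}(O_{k+1})\subset\rho_2\D\}$ have positive probability under $\widetilde\P$.

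If one of these events occurs with $n/2\le k<n$, then $\diam O_n\le Cr_{\lceil n/2\rceil}$. As $\widetilde\E\,r_k\le Ce^{-ck}$, we get $\widetilde\E\diam O_n\le Ce^{-cn}$, uniformly in $z$. Let $U_\delta$ be the union of the cells of generation $n$ with diameter at least $\delta$. By \eqref{e.cond}, $\E\mu(U_\delta)\le Ce^{-cn}/\delta$. By Proposition~\ref{p.mom} and the Cauchy--Schwarz inequality, for small $\delta$,
\begin{align*}
\E\sum_O\mu(O\cap K)^2&\le\E\int_K\mu(B(x,\delta))\,\mu(dx)+\E\big[\mu(\D)^{3/2}\mu(U_\delta)^{1/2}\big]\\
&\le C_K\delta^d+C(e^{-cn}/\delta)^{1/2}.
\end{align*}
Take $\delta=e^{-cn/2}$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t.mink} for $a+b>2\lambda$]
Let $(Z_\eps,c_Z)$ be either $(X_\eps,4/\pi)$ or $(Y_\eps,c_M)$. Fix a compact $K\subset\D$, a compact neighbourhood $K'\subset\D$ of $K$, and a Borel function $0\le f\le\one_K$. Constants may now depend on $K$. We claim that
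\begin{equation}\label{e.rate}
\E\Big|\int fZ_\eps\,dz-c_Z\mu(f)\Big|\le C\eps^c .
\end{equation}

Let $n=\lceil c_1\log(1/\eps)\rceil$ and $V=\{z\in K:r_n(z)\ge\sqrt\eps\}$. In both alive and dead cells, $\E[Z_\eps(z)\mid\F_n]\le Cr_n(z)^{-\alpha}$. By \eqref{e.cond} and \eqref{e.over}, if $c_1$ is small then
\[
\E\int_{K\setminus V}Z_\eps\,dz+\E\mu(K\setminus V)\le C\int_K\E[r_n^{-\alpha};\,r_n<\sqrt\eps]\,dz\le C^n\eps^{\theta_0/2}\le C\eps^c .
\]

Next let $M=\eps^{-c_2}$ with $0<c_2<1/2$, and put $Z'(z)=Z_\eps(z)\one\{\mu(B(z,M\eps))\ge\eps^d\}$. Proposition~\ref{p.multi} with $t=1$ and $\rho=M\eps$ gives $\E[Z_\eps(z)-Z'(z)]\le CM^{-c}$. It remains to bound $\sum_O\Delta_O$, where $O$ runs over the cells of generation $n$ and
\[
\Delta_O=\int_{O\cap V}fZ'\,dz-c_Z\int_{O\cap V}f\,d\mu .
\]
For small $\eps$ and $z\in O\cap V$ we have $B(z,M\eps)\subset O$. So $\Delta_O=0$ for dead cells, and the $\Delta_O$ are independent given $\F_n$. By Lemma~\ref{l.onept} and \eqref{e.cond},
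\[
\E\Big|\sum_O\E[\Delta_O\mid\F_n]\Big|\le C\eps^c+CM^{-c}.
\]
Also $Z'(z)\le\eps^{-2}\mu(B(z,M\eps))$, so $|\Delta_O|\le CM^2\mu(O\cap K')$ by Fubini's theorem. By Lemma~\ref{l.cells}, the expected conditional variance of $\sum_O\Delta_O$ is at most $CM^4e^{-cn}$. Choosing $c_2$ small proves \eqref{e.rate}.

Both $\E Z_\eps$ and the density of $\E\mu$ are at most $Cr_\D^{-\alpha}$, which is integrable. So \eqref{e.rate} gives $L^1$ convergence for all bounded Borel $f$.

The errors in \eqref{e.rate} are summable along $\eps_k=k^{-2/c}$. Moreover $\eps_{k+1}/\eps_k\to1$, and $\eps^\alpha Z_\eps$ is monotone in $\eps$. Hence $Z_\eps dz\to c_Z\mu$ vaguely, almost surely, and $\E\sup_{\eps>0}\int_KZ_\eps dz<\infty$. Transport this last bound for $X_\eps$ by M\"obius maps to the Whitney discs $B(z_i,r_i)$, and use $Y_\eps\le4^\alpha X_{4\eps}$. This gives
\[
\E\sum_i\sup_{\eps>0}\int_{B(z_i,r_i)}Z_\eps\,dz\le C\sum_ir_i^d<\infty .
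\]
So almost surely no mass escapes to $\partial\D$, and the convergence holds for all bounded continuous $f$.
\end{proof}

\section{The case $a+b=2\lambda$}\label{s.end}

In this section $\ell=\lambda$, $\sigma=1$ and $\alpha=1/2$. We first treat a single curve.

\subsection{Conformal Minkowski content of $\SLE_4$}

Let $\eta$ be an $\SLE_4$ in $\H$ from $0$ to $\infty$, with filtration $(\F_t)$. It is simple and transient. Let $r_t$ be the conformal radius of $\H\setminus\eta[0,t]$, set to $0$ on the curve. Let $h_t$ be the bounded harmonic function with boundary values $-\lambda$ to the left of the tip and $\lambda$ to the right. In the time scale $-\log r_t(z)$, the process $h_t(z)$ is a Brownian motion run until it leaves $(-\lambda,\lambda)$. Define $X_\eps$ and $Y_\eps$ with $\eta\cup\mathbb R$ in place of $A$.

We use two results. By \cite[Theorems 1.1 and 3.1]{LR}, almost surely $Y_\eps dz$ converges vaguely in $\H$ to a measure on $\eta$, which we write as $c_M\mathbf m$. The process $\mathbf m(\eta[0,t])$ is adapted, continuous and strictly increasing, and $\mathbf m(K)\in L^2$ for compact $K\subset\H$. The constant $c_M$ can be chosen so that
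\begin{equation}\label{e.lr}
\E\Big[\int_{\eta(t,\infty)}f\,d\mathbf m\,\Big|\,\F_t\Big]=\int f\cos(h_t)\,r_t^{-1/2}\,dz .
\end{equation}
By the conformal Markov property this also holds at stopping times. Second, by \cite{OAI} and \cite[Theorem 1.1]{Zh}, there is a constant $c_H\in(0,\infty)$ with $\HH^\phi_\eta=c_H\mathbf m$ almost surely.

\begin{lemma}\label{l.sle}
For $f\in C_c(\H)$, the following limits hold in $L^1(\P)$:
\[
\lim_{\eps\to0}\int fX_\eps\,dz=\frac4\pi\mathbf m(f),\qquad
\lim_{s\uparrow1}\cos(s\lambda)\int f\,r_{\H\setminus\eta}^{-s^2/2}\,dz=\mathbf m(f).
\]
\end{lemma}

\begin{proof}
We may assume $0\le f\le\one_K$ with $K$ compact. Fix $\delta>0$, and for small $\eps$ define
\[
\Theta_t=\frac4\pi\int_{\eta[0,t]}f\,d\mathbf m,\qquad
\Theta^\eps_t=\frac1\delta\int_0^\delta\!\!\int f\,(\eps e^{-y})^{-1/2}\one\{r_t\le\eps e^{-y}\}\,dz\,dy .
\]
Both processes are adapted, continuous and increasing, and start at $0$. Write $w=y+\log(r_t/\eps)$. At any stopping time $t$,
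\[
\E[\Theta^\eps_\infty-\Theta^\eps_t\mid\F_t]=\int f\,r_t^{-1/2}\Big(\frac1\delta\int_0^\delta e^{w/2}P_{h_t}(T>w)\one\{w>0\}\,dy\Big)dz .
\]
By \eqref{e.exit}, the bracket is at most $C_\delta\cos h_t$, and it equals $(4/\pi+O(\eps))\cos h_t$ where $r_t\ge\sqrt\eps$. Put $\Delta=\Theta^\eps-\Theta$. Then \eqref{e.lr} gives $|\E[\Delta_\infty-\Delta_t\mid\F_t]|\le\E[\zeta_\eps\mid\F_t]$, where
\[
\zeta_\eps=C\eps\,\mathbf m(K)+C_\delta\sup_t\mathbf m\big\{x\in K\cap\eta(t,\infty):\dist(x,\eta[0,t])\le\sqrt\eps\big\}.
\]
The curve is simple and transient, and $\mathbf m(\eta[0,t])$ is continuous. So $\zeta_\eps\to0$ almost surely, and in $L^2$ by dominated convergence.

Now $\Delta_\infty^2=2\int(\Delta_\infty-\Delta_t)\,d\Delta_t$. Taking optional projections,
\[
\|\Delta_\infty\|_2^2\le2\,\E[\zeta_\eps(\Theta^\eps_\infty+\Theta_\infty)]\le2\|\zeta_\eps\|_2\big(\|\Delta_\infty\|_2+2\|\Theta_\infty\|_2\big).
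\]
Hence $\Theta^\eps_\infty\to\Theta_\infty$ in $L^2$. Since $e^{-\delta/2}\Theta^\eps_\infty\le\int fX_\eps dz\le e^{\delta/2}\Theta^{\eps e^\delta}_\infty$ and $\delta$ is arbitrary, the first limit follows.

The second limit follows by the Abelian argument of \cite[Section 6]{SSV}. With $\beta=s^2/2$,
\[
\int f\,r_{\H\setminus\eta}^{-\beta}\,dz=O(1)+\beta\int_0^1\eps^{-1/2-\beta}\Big(\int fX_\eps\,dz\Big)d\eps .
\]
As $s\uparrow1$, the measure $\beta\cos(s\lambda)\eps^{-1/2-\beta}d\eps$ on $(0,1)$ concentrates at $0$, and its mass tends to $\pi/4$.
\end{proof}

\subsection{From the curve to the two-valued set}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.mink} for $a+b=2\lambda$]
Fix sequences $\eps_k\to0$ and $s_k\uparrow1$. Let $E$ be a closed set whose complementary components are simply connected. Define $X$, $Y$ and the conformal radius $r$ from $E$, and put $m=c_H^{-1}\HH^\phi_E$. Call $E$ \emph{regular} at $x$ if, in some neighbourhood of $x$, the measure $m$ is finite with support $E$, and vaguely, for every $q>0$,
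\[
X_{q\eps_k}dz\to\tfrac4\pi m,\qquad Y_{q\eps_k}dz\to c_Mm,\qquad\cos(s_k\lambda)\,r^{-s_k^2/2}dz\to m .
\]
By monotonicity it is enough to check rational $q$. So after passing to subsequences, Lemma~\ref{l.sle} and the results before it show that $\SLE_4$ is almost surely regular at every point of $\H$.

Regularity depends only on $E$ near $x$. Indeed, by Koebe's growth theorem, intersecting a domain with $B(z,\rho)$ multiplies its conformal radius $r$ at $z$ by a factor between $1-\sqrt{r/\rho}$ and $1$. Regularity is also preserved by conformal maps, because locally they multiply small distances and conformal radii by an almost constant factor.

The set $A$ is the closure of a countable union of simple $\SLE_4(\rho^L,\rho^R)$ curves \cite[Section 3.2.1]{AS}. They join boundary points and are disjoint inside $\D$. Each curve after the first is drawn in a component cut off by an earlier curve, and these two curves enclose a new component of $\D\setminus A$. Only finitely many components have diameter above any given positive number \cite[Proposition 3.15]{AS}. So only finitely many curves meet a given compact subset of $\D$. Near any $x\in A\cap\D$, the set $A$ therefore coincides with one curve $\gamma$.

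Write $x=\gamma(t)$, and take a rational $s<t$ with $\gamma[s,t]\subset\D$. Stop the curve after time $s$ when its driving function comes within $1/j$ of a force point, or at time $s+j$. For large $j$ this happens after time $t$. For each fixed $s$ and $j$, Girsanov's theorem shows that the conditional law of this piece is absolutely continuous with respect to that of a stopped $\SLE_4$ in the remaining domain. There are countably many choices of $\gamma$, $s$ and $j$. So almost surely $A$ is regular at every point of $\D$.

The third limit and \eqref{e.ssv} give $m=\mu$, which proves Theorem~\ref{t.main}. The original sequence $\eps_k$ was arbitrary, so the limits in Theorem~\ref{t.mink} hold in probability for $0\le f\in C_c(\D)$. By \eqref{e.exit}, $\E\int fX_\eps dz\to\frac4\pi\E\mu(f)$, so the first limit holds in $L^1$. The bound $Y_\eps\le2X_{4\eps}$ then gives uniform integrability for the second. Finally, \eqref{e.one} extends both limits to bounded Borel $f$, by approximation in $L^1(r_\D^{-1/2}dz)$.
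\end{proof}

\section{First-passage sets}\label{s.fps}

In this section $A=\A_{-a}$. We use the following facts from \cite{ALS}. The set $A$ is a local set of zero area, and the components of $\D\setminus A$ are simply connected. We have
\[
\Gamma+a=\nu+\Gamma^A,
\]
where $\nu$ is an $\F_A$-measurable positive measure on $A$ and, given $\F_A$, the field $\Gamma^A$ is a zero-boundary GFF in $\D\setminus A$. Since $\E\nu=a\,dz$, this identity can be tested against indicator functions. Finally, $\log(r_\D(z)/r_{\D\setminus A}(z))$ has the law of the hitting time of $-a$ by a standard Brownian motion.

\subsection{Comparison with circle averages}

Fix a compact $K\subset\D$ and $M\ge1$; constants may depend on both. Take an integer $t_0\ge1$ with $3Me^{-t_0}<\frac12\dist(K,\partial\D)$. For $z\in K$ and $t\ge t_0$, let $\beta_t$ be the average of $\Gamma$ on $\partial B(z,e^{-t})$. It is a standard Brownian motion evaluated at time $t+\log r_\D(z)\le t$. Put
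\[
H_t=\{A\cap B(z,e^{-t})\ne\emptyset\},\qquad g(t)=\sqrt{2t\log\log t}.
\]
Then $\P(H_t)\le Ct^{-1/2}$. By \eqref{e.local}, $H_t$ is independent of $(\beta_s-\beta_t)_{s\ge t}$.

\begin{lemma}\label{l.compare}
If $t\ge t_0$, and $U\subset B(z,3Me^{-t})$ is a Borel set with $|U|\ge e^{-2t}$, then
\[
\P\big(H_t,\ \big|\nu(U)/|U|-\beta_t\big|>y\big)\le Ce^{-cy^2},\qquad y>0.
\]
\end{lemma}

\begin{proof}
The variable $(\Gamma,\one_U)/|U|-\beta_t$ is centred Gaussian with bounded variance. On $H_t$, every $x\in U\setminus A$ has $r_{\D\setminus A}(x)\le Ce^{-t}$. Koebe's growth theorem then bounds the Green's function:
\[
G_{\D\setminus A}(x,x')\le\log^+\big(e^{-t}/|x-x'|\big)+C .
\]
So on $H_t$, given $\F_A$, the variable $(\Gamma^A,\one_U)/|U|$ is also centred Gaussian with bounded variance. The lemma follows from $\nu=\Gamma+a-\Gamma^A$.
\end{proof}

\begin{lemma}\label{l.max}
For $\delta>0$, $n\ge t_0$ and $y\ge1$,
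\[
\P\Big(H_n,\ \max_{t_0\le t\le n}\beta_t\ge y\sqrt n\Big)\le C_\delta\,n^{-1/2}e^{-(1-\delta)y^2/2}.
\]
\end{lemma}

\begin{proof}
Take $q>1$ with $(1-q^{-1/2})^2\ge1-\delta$. Put $n_i=nq^{-2i}$ and $x_i=(1-q^{-1/2})q^{-i/2}y\sqrt n$, so that $\sum_{i\ge0}x_i=y\sqrt n$. Let $j$ be the last index with $n_j\ge t_0$. On the event in the statement, either $\max_{[t_0,n_j]}\beta\ge x_j$, or for some $i<j$ the event $H_{n_{i+1}}$ occurs and $\max_{[n_{i+1},n_i]}(\beta-\beta_{n_{i+1}})\ge x_i$.

By independence, the alternative with index $i<j$ has probability at most
\[
Cn_{i+1}^{-1/2}e^{-x_i^2/2n_i}\le Cn^{-1/2}q^{i+1}e^{-(1-\delta)q^iy^2/2}.
\]
The same bound holds for $i=j$, because $n_{j+1}<t_0$. Now sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.fps}}

\begin{proof}[Proof that $\nu\le\HH^\psi_A$]
Fix a small $\delta>0$. For $z\in K$ and large $n$, let $Z_n(z)$ be the maximum of $\nu(U)/|U|$ over the following $O(n)$ sets: the disc $B(z,e^{-n})$, and, for each integer $k\in[n/2,n]$, the squares of the grid $e^{-k}\Z^2$ contained in $B(z,3Me^{-k})$. By Lemmas~\ref{l.compare} and~\ref{l.max}, for any $\delta'>0$, all large $n$ and all $y\ge1$,
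\[
\P(H_n,\ Z_n(z)\ge y\sqrt n)\le C_{\delta'}n^{-1/2}e^{-(1-\delta')y^2/2}.
\]
We have $\nu(B(z,e^{-n}))\le\pi e^{-2n}Z_n(z)\one_{H_n}$. Integrating the tail bound, with $\delta'$ small, gives
\[
\E\big[\nu(B(z,e^{-n}));\ Z_n(z)\ge(1+\delta)g(n)\big]\le Ce^{-2n}(\log n)^{-1-\delta}.
\]
This is summable over $z\in K\cap e^{-n}\Z^2$ and over $n=n_j=\lceil(1+\delta)^j\rceil$. So almost surely, for $\nu$-a.e.\ $x$ interior to $K$ and all large $j$, the point $z\in e^{-n_j}\Z^2$ nearest to $x$ has $Z_{n_j}(z)<(1+\delta)g(n_j)$. For $n_{j-1}<k\le n_j$ and $j$ large, $g(n_j)\le(1+\delta)g(k)$. Hence for all large $k$, every square $Q$ of the grid $e^{-k}\Z^2$ inside $B(x,2Me^{-k})$ satisfies
\[
\nu(Q)\le(1+\delta)^2g(k)\,|Q| .
\]

Take $M\ge2$. Let $U\ni x$ have small diameter $r$, and choose $k$ with $Me^{-k-1}<r\le Me^{-k}$. The union of the grid squares meeting $U$ has diameter at most $(1+9/M)r$. By the isodiametric inequality,
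\[
\nu(U)\le(1+\delta)^2(1+9/M)^2\,\frac\pi4r^2g(k),
\]
and $\frac\pi4r^2g(k)/\psi(r)\to1$ as $r\to0$. Apply Lemma~\ref{l.density}(1), and then let $\delta\to0$, $M\to\infty$ and $K\uparrow\D$.
\end{proof}

\begin{proof}[Proof that $\HH^\psi_A\le\nu$]
Fix a small $\delta>0$, and write $D_k=\nu(B(z,e^{-k}))/(\pi e^{-2k})\ge0$. Call $z\in K$ \emph{$n$-bad} if $H_n$ occurs and $D_k\le(1-3\delta)g(k)$ for all integers $k\in[\sqrt n,n/2]$. We claim that
\begin{equation}\label{e.bad}
\P(z\text{ is $n$-bad})\le\frac C{\sqrt n\,\log n}.
\end{equation}

By Lemma~\ref{l.compare} and Gaussian tail bounds, outside an event of probability $O(n^{-2})$ the following hold on $H_n$. We have $|D_k-\beta_k|\le\log n$ for all integers $k\in[t_0,n]$; the oscillation of $\beta$ on each unit interval in $[t_0,n]$ is at most $\log n$; and $|\beta_{t_0}|\le\log n$. If in addition $z$ is $n$-bad and $n$ is large, then $R=\beta+3\log n$ is positive on $[t_0,n]$ and satisfies $R_{t_0}\le4\log n$. Moreover, the event
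\[
E=\{R_k\le(1-2\delta)g(k)\text{ for all integers }k\in[\sqrt n,n/2]\}
\]
occurs.

Let $P^*_x$ be the law of a three-dimensional Bessel process started from $x$ at time $t_0$. Brownian motion from $x$, restricted to paths that stay positive until time $n$, has density $x/R_n$ with respect to $P^*_x$. Also $E_x^*R_n^{-2}\le C/n$. By the Cauchy--Schwarz inequality,
\[
\P(z\text{ is $n$-bad})\le Cn^{-2}+Cn^{-1/2}\log n\,\sup_xP^*_x(E)^{1/2}.
\]

Realise the Bessel process as the norm of a Brownian motion in $\mathbb R^3$, with first coordinate $W$. Fix a large integer $q$, depending on $\delta$. There are at least $c\log n$ indices $j$ with $\sqrt n\le q^{j-1}<q^j\le n/2$. On $E$, each of them satisfies
\[
|W_{q^j}-W_{q^{j-1}}|\le(1-2\delta)\big(g(q^j)+g(q^{j-1})\big)\le(1-\delta)\sqrt{2(q^j-q^{j-1})\log\log n}.
\]
These increments are independent, and for large $n$ each exceeds the last bound with probability at least $(\log n)^{-(1-\delta)}$. So $P^*_x(E)\le\exp(-c(\log n)^\delta)$, which proves \eqref{e.bad}.

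Let $\mathcal N_n$ be the number of $n$-bad points in $K\cap e^{-n}\Z^2$. By \eqref{e.bad},
\[
\psi(2e^{-n})\,\E\mathcal N_n\le C\frac{\sqrt{\log\log n}}{\log n}\to0 .
\]
By Fatou's lemma, $\liminf_n\psi(2e^{-n})\mathcal N_n=0$ almost surely. So the set of points that lie within $e^{-n}$ of an $n$-bad grid point for all large $n$ is $\HH^\psi$-null.

This set contains every $x\in A$ interior to $K$ with $\limsup_{r\to0}\nu(B(x,r))/\psi(2r)<1-3\delta$. Indeed, if $z$ is the grid point nearest to $x$ and $k\le n/2$, then $B(z,e^{-k})\subset B(x,(1+e^{-n/2})e^{-k})$, and $\psi(2e^{-k})\sim\pi e^{-2k}g(k)$. Letting $\delta\to0$ and $K\uparrow\D$, we find that this upper limit is at least $1$ at $\HH^\psi$-a.e.\ point of $A\cap\D$. Lemma~\ref{l.density}(2) completes the proof.
\end{proof}

\end{document}
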